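\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Optimal expansions at frequency $2m+2s$]{Optimal expansions at points of frequency $2m+2s$ in the obstacle problem for the fractional heat operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

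\begin{abstract}
We determine the behavior of solutions to the obstacle problem for $(\partial_t-\Delta)^s$ at every contact point of frequency $2m+2s$, in all dimensions and for all $s\in(0,1)$. The blow-up is unique and non-zero, and the solution has a two-term expansion with remainder of order $2m+2s+1+s/m$. Every admissible pair of terms is attained by some solution, and the order of the remainder cannot be improved. As a consequence, the corresponding strata of the contact set lie in manifolds of parabolic class $C^{2+s/m}$. The case $s=1/2$ gives the optimal expansion at the odd frequencies of the parabolic Signorini problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $n\ge1$, $s\in(0,1)$ and $a:=1-2s$. For $X=(x,y)\in\R^n\times(0,\infty)$ we set $\Delta_a:=\Delta+\frac ay\partial_y$ and $\partial_y^aU:=\lim_{y\to0^+}y^a\partial_yU$. We study bounded solutions of
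\begin{equation}\label{e:problem}
\begin{cases}
\partial_tU-\Delta_aU=0&\text{in } Q_1:=B_1^+\times(-1,0],\\
U\ge\psi,\quad \partial_y^aU\le0&\text{on } Q_1':=B_1'\times(-1,0],\\
(U-\psi)\,\partial_y^aU=0&\text{on } Q_1',
\end{cases}
\end{equation}
where the obstacle belongs to a parabolic H\"older class,
\begin{equation}\label{e:obstacle}
\psi\in C^{\ell,\ell/2}(Q_1'),\qquad \ell\in(2,\infty)\setminus\N .
\end{equation}
By the extension theorem of \cite{NS16,ST17}, \eqref{e:problem} is the local form of the obstacle problem for $(\partial_t-\Delta)^s$. For $s=1/2$ it is the parabolic Signorini problem. Its time-independent solutions are those of the obstacle problem for the fractional Laplacian.

Our subject is the behavior of $U$ near a point $z_0=(x_0,t_0)$ of the contact set $\{U=\psi\}\subset Q_1'$. The obstacle is removed as in \cite{DGPT17,BDGP21a}. Let $\psi_0$ be the Taylor polynomial of $\psi(z_0+\cdot)$ of parabolic degree less than $\ell$, and let $\widetilde\psi_0$ be the polynomial solution of $\partial_t\widetilde\psi_0=\Delta_a\widetilde\psi_0$ which is even in $y$ and equals $\psi_0$ on $\{y=0\}$. For $z=(X,t)$, the function
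\begin{equation}\label{e:V}
V^{z_0}(z):=U(z_0+z)-\psi(x_0+x,t_0+t)+\psi_0(x,t)-\widetilde\psi_0(z)
\end{equation}
solves the problem with zero obstacle and a right-hand side $F$ such that
\[
|F(z)|\le C|z|^{\ell-2},\qquad |z|:=(|X|^2+|t|)^{1/2}.
\]
The \emph{frequency} at $z_0$ is the order of vanishing of $V^{z_0}$, that is, the supremum of the exponents $\kappa\le\ell$ for which $V^{z_0}(z)=O(|z|^\kappa)$ as $z\to0$ with $t\le0$. For $\kappa<\ell$ we write
\[
\Lambda_\kappa(U):=\{z_0\in Q_1':\ \text{the frequency at $z_0$ is $\kappa$}\}.
\]
In \cite{DGPT17,BDGP21a} this order is computed by a truncated Almgren--Poon formula, which we will not need.

\subsection{Admissible frequencies: known results}
Blow-ups at points of $\Lambda_\kappa(U)$ are backward self-similar solutions $(-t)^{\kappa/2}v(X/\sqrt{-t})$ of the problem with zero obstacle. Let $\mathcal A_{n,s}$ be the set of $\kappa>0$ for which there is such a solution with a non-zero profile $v$ in the Gaussian Sobolev space $\cH$ defined below. It contains the numbers $2m-1+s$, $2m$ and $2m+2s$, for all integers $m\ge1$. When $s=1/2$, the following gaps are known:
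\begin{itemize}
\item the only frequency below $2$ at free boundary points is $3/2$ \cite{DGPT17};
\item the even integers are isolated \cite{Shi20};
\item there is no frequency in $(2,3)$ \cite{Col25}, and for time-independent solutions there is none in any interval $(2m,2m+1)$ \cite{FS24};
\item there is a gap at the odd integers \cite{CCT26}.
\end{itemize}

\subsection{Structure of the contact set: known results}
The description of the contact set depends on the frequency.
\begin{itemize}
\item \textit{Regular points.} Near a point of frequency $1+s$ the free boundary is a hypersurface with H\"older continuous spatial normal; see \cite{DGPT17,ACM18,BDGP21b}.\smallskip
\item \textit{Points of frequency $2m$.} Here the contact set has density zero. Uniqueness of the blow-up and stratification were proved in \cite{DGPT17} for $s=1/2$ and in \cite{BDGP21a} for all $s$. Rates of convergence are given in \cite{Shi20}.\smallskip
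\item \textit{Points of frequency $2m+2s$, stationary solutions.} Here the blow-ups vanish on the whole of $\{y=0\}$. For $s=1/2$, uniqueness is due to Figalli, Ros-Oton and Serra \cite{FRS20}. A rate $r^\alpha$, for some $\alpha>0$, and a covering by $C^{1,\alpha}$ manifolds were obtained by Savin and Yu \cite{SY23}, and for general obstacles by Carducci and Velichkov \cite{CV25}. The frequency $2+2s$ is analyzed in \cite{CC24}. A free boundary point of frequency $3$ was constructed only recently \cite{Fer26}.\smallskip
\item \textit{Points of frequency $2m+2s$, time-dependent solutions.} These include the points at which a hole opens inside the contact set. For $s=1/2$, Carducci, Colombo and Torres-Latorre \cite{CCT26} proved uniqueness of the blow-up, with a rate $r^\alpha$ for some $\alpha>0$. For solutions increasing in time and frequency $3$, they also obtained higher order expansions in the region $|X|^2\lesssim|t|$.
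\end{itemize}
To the best of our knowledge, two questions about the last class remained open. The first is whether the blow-up is unique when $s\neq1/2$. The second, open also for the Signorini problem, is to find the optimal rate of convergence and the order up to which a general solution can be expanded. We answer both.

\subsection{Main results}
From now on $m\ge1$ is an integer and
\[
\lambda:=2m+2s.
\]
For $k\ge0$, let $\cD_k$ be the space of solutions of $\partial_tP=\Delta_aP$ which are parabolically homogeneous of degree $k+2s$ and have the form $y^{2s}R(x,y^2,t)$, with $R$ a polynomial. We set $\cD_{\le k}:=\cD_0\oplus\dots\oplus\cD_k$. The flux
\[
T[P]:=-\partial_y^aP
\]
of $P\in\cD_k$ is a polynomial in $(x,t)$, homogeneous of degree $k$, and each such polynomial is the flux of exactly one $P\in\cD_k$ (see Section~\ref{ss:eigen}). The elements of $\cD_{2m}$ that solve the obstacle problem for $t\le0$ form the cone
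\[
\cP_\lambda:=\{p\in\cD_{2m}:\ T[p]\ge0\ \text{ on }\R^n\times(-\infty,0]\}.
\]

Let $d\gamma:=(4\pi)^{-n/2}e^{-|x|^2/4}dx$ and $d\nu:=y^ae^{-y^2/4}\,dy\,d\gamma$. We write $\ip\cdot\cdot$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\nu)$, and $\bar v$ for the trace of $v$ on $\{y=0\}$. We set
\[
\cH:=H^1(\R^{n+1}_+,\nu),\qquad \cK:=\{v\in\cH:\ \bar v\ge0\}.
\]
We identify $\cD_k$ with a subspace of $\cH$ by setting $t=-1$. In self-similar variables, the Weiss energy is the quadratic form
\[
W_\kappa(v,w):=2\int\nabla v\cdot\nabla w\,d\nu-\kappa\int vw\,d\nu,\qquad W_\kappa(v):=W_\kappa(v,v).
\]
We call $e\in L^2(\nu)$ a \emph{constrained gradient} of $W_\kappa$ at $v\in\cK$ if
\begin{equation}\label{e:gradient}
W_\kappa(v,\vf)\ge\ip e\vf\quad\text{for every }\vf\in\cK,\qquad\text{and}\qquad W_\kappa(v)=\ip ev.
\end{equation}
Thus $v$ is a self-similar profile of frequency $\kappa$ exactly when \eqref{e:gradient} holds with $e=0$.

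The first result is a one-sided \L ojasiewicz inequality. It holds on all of $\cK$, and its constants do not depend on the dimension.

\begin{theorem}[\L ojasiewicz inequality for $W_\lambda$]\label{t:loj}
There are $c,C>0$, depending only on $m$ and $s$, such that, whenever $e$ is a constrained gradient of $W_\lambda$ at $v\in\cK$,
\[
W_\lambda(v)+c\,\|v-\pi v\|_{\cH}^2\le C\|e\|^2 .
\]
Here $\pi$ is the orthogonal projection of $L^2(\nu)$ onto $\cD_{2m}$.
\end{theorem}

Constrained \L ojasiewicz inequalities were introduced for parabolic variational inequalities in \cite{CSV20}. At odd frequencies, the splitting of a trace into low and high Dirichlet modes is used in the epiperimetric inequality of \cite{CV25}.

Together with a sharp estimate of the trace, Theorem~\ref{t:loj} gives our main theorem.

\begin{theorem}[Uniqueness of the blow-up and two-term expansion]\label{t:main}
Let $U$ solve \eqref{e:problem}, with $\psi$ as in \eqref{e:obstacle} and $\ell>\lambda$, and let $z_0\in\Lambda_\lambda(U)$. Then $r^{-\lambda}V^{z_0}(rX,r^2t)$ converges uniformly in $Q_1$, as $r\to0^+$, to some $p_{z_0}\in\cP_\lambda\setminus\{0\}$.

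If $\ell>\lambda+1$, then there is $q_{z_0}\in\cD_{2m+1}$ such that
\begin{equation}\label{e:expansion}
|V^{z_0}-p_{z_0}-q_{z_0}|\le C|z|^{\lambda+1+\theta}\quad\text{in }Q_{r_0},\qquad \theta:=\min\Big\{\frac sm,\ \ell-\lambda-1\Big\}.
\end{equation}
The constants $C$ and $r_0>0$ can be chosen locally uniformly for $z_0\in\Lambda_\lambda(U)$.
\end{theorem}

For the Signorini problem with a smooth obstacle, the rescalings at a point of frequency $2m+1$ therefore converge at the rate $r$, and the remainder in \eqref{e:expansion} has order $2m+2+\frac1{2m}$. No monotonicity in time is assumed, and the zero set of $T[p_{z_0}]$ is arbitrary.

The next theorem shows that the two terms satisfy no further relation, and that in general there is no third term.

\begin{theorem}[Optimality]\label{t:sharp}
For every $p\in\cP_\lambda\setminus\{0\}$ and every $q\in\cD_{2m+1}$ there is a solution $U$ with zero obstacle, in some cylinder $Q_{r_0}$, such that
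\[
U=p+q+O(|z|^{\lambda+1+s/m}).
\]
If $T[p]=(-t)^m$ and $T[q]=x_1^{2m+1}$, then $\sup_{Q_r}|U-p-q|\ge c\,r^{\lambda+1+s/m}$ for some $c>0$ and all small $r$.
\end{theorem}

The second term of the expansion gives one more derivative for the manifolds that cover $\Lambda_\lambda(U)$. For $j=0,\dots,n$, let $\Lambda_\lambda^j(U)$ be the set of $z_0\in\Lambda_\lambda(U)$ at which the space $\{\xi\in\R^n:\partial_\xi T[p_{z_0}]\equiv0\}$ has dimension $j$.

\begin{corollary}[Stratification of $\Lambda_\lambda(U)$]\label{c:strata}
Let $U$ and $\theta$ be as in Theorem~\ref{t:main}, with $\ell>\lambda+1$. Each $z_0\in\Lambda_\lambda^j(U)$ has a neighborhood $\mathcal U$ with the following properties.
\begin{enumerate}
\item[(i)] After a rotation in $x=(x',x'')\in\R^j\times\R^{n-j}$, the set $\Lambda_\lambda(U)\cap\mathcal U$ lies in a graph $\{x''=g(x',t)\}$ with $g\in C^{2+\theta,1+\theta/2}$.
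\item[(ii)] If $T[p_{z_0}]$ depends on $t$, as it always does when $j=n$, then $|t_1-t_2|\le C|x_1-x_2|^2$ for any two points $(x_1,t_1)$, $(x_2,t_2)$ of $\Lambda_\lambda(U)\cap\mathcal U$.
\end{enumerate}
\end{corollary}

Theorem~\ref{t:main} and Corollary~\ref{c:strata} apply in particular to stationary solutions. For smooth obstacles they improve the $C^{1,\alpha}$ manifolds of \cite{SY23,CV25} to $C^{2,s/m}$ manifolds. The sharp example in Theorem~\ref{t:sharp} depends on time. We do not claim that $s/m$ is optimal among stationary solutions, or for the regularity of the manifolds.

Finally, the frequency $\lambda$ is isolated, uniformly in the dimension.

\begin{theorem}[Frequency gap]\label{t:gap}
There is $c_{m,s}>0$ such that, for every $n\ge1$,
\[
\mathcal A_{n,s}\cap(2m,\ 2m+2s+c_{m,s})=\{2m+2s\}.
\]
\end{theorem}

\subsection{Plan of the paper}
Section~\ref{s:prelim} contains the weak formulation, the equation in self-similar variables, and the passage from Gaussian to pointwise bounds.

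Section~\ref{s:loj} is devoted to Theorem~\ref{t:loj}. The main observation is that $\cD_{2m}$ contains a function of $y$ alone. Testing with it bounds the $L^1$ norm of the trace by $\|e\|$.

In Section~\ref{s:unique} we deduce that the blow-up is unique, with a small rate of convergence.

In Section~\ref{s:rate} we improve this rate by alternating two estimates. The first says that a solution at distance $\eps$ from $p$ is at most $C\eps^{1+s/m}$ on $\{y=0\}$. The reason for this exponent is that $T[p]$ exceeds $\eps$ on a fixed portion of every cylinder of radius $d\simeq\eps^{1/(2m)}$, so that an error $\eps$ in the flux lifts the solution by at most $\eps d^{2s}$. The second estimate is linear, and converts decay of the trace into an expansion.

In Section~\ref{s:sharp} we construct solutions with a prescribed expansion, by means of an auxiliary upper obstacle and a fixed point argument. Section~\ref{s:gap} contains the proof of the frequency gap.

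\subsection{Notations}
We write $B_r^+:=B_r\cap\{y>0\}$, $B_r':=B_r\cap\{y=0\}$, $Q_r:=B_r^+\times(-r^2,0]$ and $Q_r':=B_r'\times(-r^2,0]$; the translates of these cylinders are $Q_r(z)$ and $Q'_r(z)$. Degrees of polynomials and orders $|I|$ of derivatives $\partial^I$ in $(x,t)$ are parabolic, so $t$ counts twice. Unless $\nu$ is indicated, Lebesgue and Sobolev spaces in $\{y>0\}$ carry the weight $y^a$. Pointwise bounds are understood almost everywhere.

\section{Preliminaries}\label{s:prelim}

\subsection{Weak formulation and localization}
We deal with bounded functions $V$ such that $\nabla V\in L^2$, and $\partial_tV\in L^2$ on $\{t<-\delta\}$ for every $\delta>0$. Given a right-hand side $F$, the flux $-\partial_y^aV$ at time $t$ is the functional
\[
\mu_V(\vf):=\int\big(\partial_tV\,\vf+\nabla V\cdot\nabla\vf-F\vf\big)\,y^a\,dX,
\]
defined for $\vf\in H^1$ vanishing on the curved part of the boundary. We say that $V$ is a \emph{solution} with zero obstacle if $\bar V\ge0$ and, for almost every $t$,
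\begin{equation}\label{e:VI}
\mu_V(\vf)\ge0\quad\text{whenever}\quad\bar V+\bar\vf\ge0 .
\end{equation}
Solutions of \eqref{e:problem} are defined in the same way. Note that \eqref{e:VI} implies
\begin{equation}\label{e:compl}
\mu_V(\vf)=0\quad\text{whenever}\quad|\bar\vf|\le C\bar V .
\end{equation}
For $P\in\cD_{\le k}$ and $F=0$ we have $\mu_P(\vf)=\int T[P]\bar\vf\,dx$.

Let $S:=\R^{n+1}_+\times(-4,0)$. We denote by $\cC(A)$ the class of functions $V$ on $S$, with right-hand side $F$, such that $V$ and $F$ vanish for $|X|\ge2$, $\mu_V(\vf)=0$ whenever $\bar\vf=0$, and
\[
\|V\|_{L^\infty(S)}+\|\nabla V\|_{L^2(S)}+\|F\|_{L^2(S)}+\sup_{Q_1}|z|^{2-\ell}|F|\le A .
\]

Fix a smooth radial function $0\le\zeta\le1$, equal to $1$ in $B_1$ and compactly supported in $B_2$. If $V_0$ has right-hand side $F_0$ in $Q_2$, then $\zeta V_0$ has right-hand side
\begin{equation}\label{e:cutoff}
\zeta F_0-2\nabla\zeta\cdot\nabla V_0-V_0\,\Delta_a\zeta,
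\end{equation}
and $\mu_{\zeta V_0}(\vf)=\mu_{V_0}(\zeta\vf)$. Hence, if $Q_{2r_0}(z_0)\subset Q_1$, the function
\begin{equation}\label{e:localized}
V(X,t):=\zeta(X)\,r_0^{-\lambda}V^{z_0}(r_0X,r_0^2t)
\end{equation}
is a solution in $\cC(A)$. The constants $r_0$ and $A$ are locally uniform in $z_0$.

\subsection{The Weiss energy in self-similar variables}
Assume $\sigma:=\ell-\lambda>0$. For $V\in\cC(A)$ and $\tau\ge0$, set
\[
v(\tau,X):=e^{\lambda\tau}V(e^{-\tau}X,-e^{-2\tau}),\qquad f(\tau,X):=2e^{(\lambda-2)\tau}F(e^{-\tau}X,-e^{-2\tau}).
\]
For $|X|<e^\tau$ we have $|f|\le2Ae^{-\sigma\tau}(1+|X|)^{\ell-2}$. For $|X|\ge e^\tau$ the Gaussian weight is at most $\exp(-e^{2\tau}/4)$. Therefore
\begin{equation}\label{e:f}
\int_\tau^\infty\|f\|^2\le CA^2e^{-2\sigma\tau}.
\end{equation}
Let $v'=\partial_\tau v$. By a change of variables, $\ip{v'-f}{\vf}+W_\lambda(v,\vf)$ is a positive multiple of $\mu_V$ applied to $(\vf\,e^{-|\cdot|^2/4})(e^\tau X)$. In particular, for almost every $\tau$,
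\begin{equation}\label{e:flow}
\ip{v'-f}{\vf}+W_\lambda(v,\vf)=0\quad\text{for all }\vf\in\cH\text{ with }\bar\vf=0 .
\end{equation}

\begin{proposition}\label{p:weiss}
Let $V\in\cC(A)$ be a solution. For almost every $\tau$, the function $\mathbf e:=f-v'$ is a constrained gradient of $W_\lambda$ at $v(\tau)$. Moreover, $W_\lambda(v)$ and $\|v\|^2$ are locally absolutely continuous in $\tau$, and
\[
\frac d{d\tau}W_\lambda(v)=2\ip{\mathbf e}{f}-2\|\mathbf e\|^2,\qquad \frac d{d\tau}\|v\|^2=2\ip fv-2W_\lambda(v).
\]
\end{proposition}

\begin{proof}
The first claim is a restatement of \eqref{e:VI} and \eqref{e:compl}, and it gives the second formula. It also says that $\mathbf e+\lambda v\in\partial\Phi(v)$, where $\Phi$ is the convex lower semicontinuous functional on $L^2(\nu)$ equal to $\|\nabla v\|^2$ on $\cK$ and to $+\infty$ elsewhere. By \cite[Lemme~3.3]{Bre73}, if $v'$ and $g$ are square integrable in time and $g\in\partial\Phi(v)$ almost everywhere, then $\Phi(v)$ is absolutely continuous with derivative $\ip g{v'}$. Since $W_\lambda(v)=2\Phi(v)-\lambda\|v\|^2$, its derivative is $2\ip{\mathbf e}{v'}$.
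\end{proof}

\subsection{From Gaussian to pointwise bounds}
A function $Z\ge0$ is a \emph{subsolution} with right-hand side $G$ if $\mu_Z(\vf)\le0$ for all $\vf\ge0$. After even reflection, the local boundedness estimate for the $A_2$ weight $|y|^a$ (see \cite{CS85}) gives
\begin{equation}\label{e:moser}
\sup_{Q_{r/2}}Z\le Cr^{-(n+3+a)}\int_{Q_r}Z\,y^a\,dX\,dt+Cr^2\sup_{Q_r}|G| .
\end{equation}

\begin{lemma}\label{l:pointwise}
Let $V\in\cC(A)$, $\kappa\in(\lambda,\ell]$ and $P\in\cD_{\le k}$, and suppose that
\[
\|(V-P)(r\,\cdot,-r^2)\|\le Ar^\kappa\quad\text{for every }r\in(0,1].
\]
Assume also one of the following:
\begin{enumerate}
\item[(a)] $V$ is a solution and $P\in\cP_\lambda$;
\item[(b)] $|\bar V|\le A|z|^\kappa$.
\end{enumerate}
Then $\sup_{Q_{r/2}}|V-P|\le CAr^\kappa$ for $r\in(0,1]$, where $C$ depends only on $n$, $s$ and $\ell$.
\end{lemma}

\begin{proof}
Fix $r$. In case (a) let $\Psi:=0$. In case (b) let
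\[
\Psi:=Ar^\kappa e^{N(1+t/r^2)}\big(1+|X|^2/r^2\big)^{\kappa/2},
\]
with $N$ so large that $\partial_t\Psi\ge\Delta_a\Psi$. Then $\partial_y^a\Psi=0$, and $\bar\Psi\ge|\bar V|$ for $t\in(-r^2,0)$.

In both cases $Z:=(|V-P|-\Psi)_+$ is a subsolution with right-hand side $|F|$, for $t\in(-r^2,0)$. To see this, test the equation of $Z^\pm:=\pm(V-P)-\Psi$ with $\vf\min\{(Z^\pm)_+/\delta,1\}$, where $\vf\ge0$ is smooth with compact support, and let $\delta\to0$. These test functions have zero trace, except for $Z^+$ in case (a). There $\mu_V$ vanishes by \eqref{e:compl}, and $\mu_P\ge0$.

We now test with
\[
\mathcal G(X,t):=\big(\tfrac{r^2}2-t\big)^{-\frac{n+1+a}2}\exp\Big(-\frac{|X|^2}{2r^2-4t}\Big),
\]
which satisfies $\partial_t\mathcal G+\Delta_a\mathcal G=0$ and $\partial_y^a\mathcal G=0$. For $t\in(-r^2,0)$ we find
\[
\int (Z\mathcal G)(\cdot,t)\,y^a\le\int (Z\mathcal G)(\cdot,-r^2)\,y^a+\int_{-r^2}^0\int|F|\,\mathcal G\,y^a\le CAr^\kappa+CAr^\ell .
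\]
For the first term we rescaled, wrote $e^{-|X|^2/6}=e^{-|X|^2/8}e^{-|X|^2/24}$, and used the Cauchy--Schwarz inequality. Since $\mathcal G\ge c\,r^{-(n+1+a)}$ in $Q_r$, \eqref{e:moser} gives $Z\le CAr^\kappa$ in $Q_{r/2}$. The function $\Psi$ satisfies the same bound there.
\end{proof}

\section{\L ojasiewicz inequality for \texorpdfstring{$W_\lambda$}{W}}\label{s:loj}
In this section all constants depend only on $m$ and $s$.

\subsection{Dirichlet eigenfunctions}\label{ss:eigen}
Let $\{h_\alpha\}$ be the orthonormal basis of Hermite polynomials of $L^2(\gamma)$, so that $-2\Delta h_\alpha+x\cdot\nabla h_\alpha=|\alpha|h_\alpha$. Let
\[
\phi_j(y):=c_j\,y^{2s}L_j^{(s)}(y^2/4),\qquad c_j^{-2}=2^{2s+1}\,\frac{\Gamma(j+s+1)}{j!},\qquad j\ge0,
\]
where $L_j^{(s)}$ are the Laguerre polynomials and $c_j>0$. The $\phi_j$ form an orthonormal basis of $L^2((0,\infty),y^ae^{-y^2/4}dy)$, and $-2\Delta_a\phi_j+y\phi_j'=(2j+2s)\phi_j$. From $L_j^{(s)}(0)=\frac{\Gamma(j+s+1)}{j!\,\Gamma(s+1)}$ we get
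\begin{equation}\label{e:bj}
b_j:=2\,\partial_y^a\phi_j>0,\qquad b_j^2\le C(1+j)^s .
\end{equation}

For $w\in\cH$ we write $w_{\alpha j}:=\ip w{h_\alpha\phi_j}$ and $\bar w_\alpha:=\int\bar wh_\alpha\,d\gamma$. The trace inequality in the variable $y$ gives $\|\bar w\|_{L^2(\gamma)}\le C\|w\|_\cH$. Integrating by parts,
\begin{equation}\label{e:green}
W_\kappa(w,h_\alpha\phi_j)=(|\alpha|+2j+2s-\kappa)\,w_{\alpha j}-b_j\bar w_\alpha .
\end{equation}
This is the Gaussian form of the moment identity of \cite[Appendix~B]{FRS20}.

The functions $h_\alpha\phi_j$ with $|\alpha|+2j=k$, extended by homogeneity, are a basis of $\cD_k$. Their fluxes are non-zero multiples of $(-t)^{j+|\alpha|/2}h_\alpha(x/\sqrt{-t})$, and these form a basis of the homogeneous polynomials of degree $k$. Hence $T$ is an isomorphism from $\cD_k$ onto this space. Formula \eqref{e:green} also reads
\begin{equation}\label{e:green2}
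W_{k+2s}(w,P)=2\int\bar w\;T[P](\cdot,-1)\,d\gamma\qquad\text{for }P\in\cD_k .
\end{equation}

\subsection{Coercivity up to the lower modes}
Let $\Pi$ be the orthogonal projection of $L^2(\nu)$ onto $\cD_{\le2m}$. Let $J$ be the orthogonal projection of $L^2(\gamma)$ onto the polynomials of degree at most $2m+2$.

\begin{lemma}\label{l:coercive}
For every $w\in\cH$,
\[
W_\lambda(w)\ge c\|w\|_\cH^2-C\|\Pi w\|^2-C\|J\bar w\|_{L^2(\gamma)}^2 .
\]
\end{lemma}

\begin{proof}
Write $w_0:=w-J\bar w=\sum_\alpha h_\alpha(x)g_\alpha(y)$. Then
\[
W_\lambda(w_0)=\sum_\alpha\int_0^\infty\big(2(g_\alpha')^2+(|\alpha|-\lambda)g_\alpha^2\big)\,y^ae^{-y^2/4}\,dy .
\]
If $|\alpha|\ge2m+3$, then $|\alpha|-\lambda>1$. If $|\alpha|\le2m+2$, then $g_\alpha(0)=0$, and by Bessel's inequality for the Dirichlet energy the corresponding term is at least $\sum_j(|\alpha|+2j-2m)(w_0)_{\alpha j}^2$. Therefore
\[
W_\lambda(w_0)\ge\|w_0\|^2-(2m+1)\|\Pi w_0\|^2 .
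\]
A convex combination with the identity $W_\lambda(w_0)=2\|\nabla w_0\|^2-\lambda\|w_0\|^2$ gives $W_\lambda(w_0)\ge c\|w_0\|_\cH^2-C\|\Pi w_0\|^2$. Since $\|w-w_0\|_\cH\le C\|J\bar w\|_{L^2(\gamma)}$, the lemma follows from Young's inequality.
\end{proof}

\begin{lemma}\label{l:hyper}
For every $g\in L^2(\gamma)$ we have $\|Jg\|_{L^2(\gamma)}^2\le C\|g\|_{L^1(\gamma)}\|g\|_{L^2(\gamma)}$.
\end{lemma}

\begin{proof}
By Gaussian hypercontractivity \cite[Chapter~5]{Jan97}, polynomials $h$ of degree at most $d$ satisfy $\|h\|_{L^4(\gamma)}\le C_d\|h\|_{L^2(\gamma)}$, with $C_d$ independent of $n$. Hence
\[
\|Jg\|_{L^2}^2=\int g\,Jg\,d\gamma\le C\|g\|_{L^{4/3}}\|Jg\|_{L^2}.
\]
It remains to use $\|g\|_{L^{4/3}}^2\le\|g\|_{L^1}\|g\|_{L^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:loj}]
If $\bar\vf=0$, then $\pm\vf\in\cK$, so $W_\lambda(v,\vf)=\ip e\vf$. By \eqref{e:green},
\begin{equation}\label{e:modes}
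(|\alpha|+2j-2m)\,v_{\alpha j}=e_{\alpha j}+b_j\bar v_\alpha .
\end{equation}
Take $\alpha=0$ and $j=m$. The left-hand side vanishes and $\bar v\ge0$, so
\[
\|\bar v\|_{L^1(\gamma)}=-e_{0m}/b_m\le C\|e\| .
\]
Let $w:=v-\pi v$, which has the same trace as $v$. Lemma~\ref{l:hyper} and the trace inequality give
\[
\|J\bar w\|_{L^2(\gamma)}^2\le C\|e\|\,\|w\|_\cH .
\]
Using \eqref{e:modes} for $|\alpha|+2j<2m$, we also get $\|\Pi w\|\le C\|e\|+C\|J\bar w\|_{L^2(\gamma)}$. By Lemma~\ref{l:coercive},
\begin{equation}\label{e:Ww}
W_\lambda(w)\ge c\|w\|_\cH^2-C\|e\|^2-C\|e\|\,\|w\|_\cH .
\end{equation}
On the other hand, $W_\lambda(\pi v)=0$, $W_\lambda(v,\pi v)=\ip e{\pi v}$ and $W_\lambda(v)=\ip ev$. It follows that
\[
W_\lambda(v)+W_\lambda(w)=2\ip ev-2\ip e{\pi v}=2\ip ew .
\]
We conclude by inserting \eqref{e:Ww} and applying Young's inequality.
\end{proof}

\section{Uniqueness of the blow-up}\label{s:unique}

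\begin{proposition}\label{p:unique}
There is $\beta_0\in(0,\min\{1,\sigma\})$, depending only on $m$, $s$ and $\ell$, with the following property. Let $V\in\cC(A)$ be a solution such that $V=O(|z|^{\lambda-\eps})$ for every $\eps>0$. Then there is $p\in\cP_\lambda$ such that
\[
|V-p|\le CA|z|^{\lambda+\beta_0}\quad\text{in }Q_1,
\]
where $C$ depends only on $n$, $m$, $s$ and $\ell$.
\end{proposition}

\begin{proof}
We may take $A=1$. The hypothesis gives $\|v(\tau)\|\le C_\eps e^{\eps\tau}$ for every $\eps>0$. Set
\[
\delta(\tau):=e^{-\sigma\tau},\qquad W(\tau):=W_\lambda(v(\tau)),\qquad E(\tau):=W(\tau)+\int_\tau^\infty\delta^{-1}\|f\|^2 .
\]
By \eqref{e:f}, Proposition~\ref{p:weiss} and Young's inequality,
\begin{equation}\label{e:E}
0\le E-W\le Ce^{-\sigma\tau},\qquad E'\le-(2-\delta)\|\mathbf e\|^2 .
\end{equation}

\noindent\emph{Step 1: $E\ge0$.} The function $\ip fv$ is integrable on $(0,\infty)$, so we can define
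\[
M(\tau):=\|v(\tau)\|^2+2\int_\tau^\infty\ip fv+2\int_0^\infty|\ip fv|+1 .
\]
Then $\|v\|^2+1\le M\le C_\eps e^{2\eps\tau}$ and $M'=-2W$. Suppose that $E(\tau_0)<0$. For $\tau\ge\tau_0$ we have $-W\ge-E>0$, and also $W^2=\ip{\mathbf e}v^2\le\|\mathbf e\|^2M$. Thus \eqref{e:E} yields
\[
\big(\log(-E)\big)'\ge(2-\delta)\frac{-W}M=\Big(1-\frac\delta2\Big)(\log M)' .
\]
Since $0\le\log M\le C(1+\tau)$, an integration by parts shows that $\delta(\log M)'$ is integrable on $(\tau_0,\infty)$. Hence $-E\ge cM$ on this interval, for some $c>0$. But then $M'\ge2cM$, which contradicts the subexponential growth of $M$.

\smallskip
\noindent\emph{Step 2: convergence.} By Theorem~\ref{t:loj} and \eqref{e:E},
\[
E'\le-\|\mathbf e\|^2\le-cW\le-cE+Ce^{-\sigma\tau}.
\]
Moreover $E(1)\le\int_0^1E\le C$. Therefore, for a suitable $\beta_0$ and all $\tau\ge1$,
\[
\int_\tau^\infty\|\mathbf e\|^2\le E(\tau)\le Ce^{-2\beta_0\tau},
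\]
where the first inequality uses Step~1. As $v'=f-\mathbf e$, we get $\int_\tau^{\tau+1}\|v'\|\le Ce^{-\beta_0\tau}$. So $v(\tau)$ has a limit $p$ in $L^2(\nu)$, and $\|v(\tau)-p\|\le Ce^{-\beta_0\tau}$ for all $\tau\ge0$.

\smallskip
\noindent\emph{Step 3: the limit.} Choose $\tau_i\to\infty$ with $\mathbf e(\tau_i)\to0$. Then $W(\tau_i)=\ip{\mathbf e}{v}\to0$, and Theorem~\ref{t:loj} gives $\|v-\pi v\|_\cH\to0$ along this sequence. Hence $p\in\cD_{2m}$ and $v(\tau_i)\to p$ in $\cH$. Passing to the limit in \eqref{e:gradient}, we find $W_\lambda(p,\vf)\ge0$ for every $\vf\in\cK$. By \eqref{e:green2}, this means $p\in\cP_\lambda$. The pointwise estimate in $Q_{1/2}$ follows from Lemma~\ref{l:pointwise}(a). In the rest of $Q_1$ it holds because $V$ and $p$ are bounded.
\end{proof}

\section{Optimal rate of convergence and stratification}\label{s:rate}

\subsection{Decay of the trace implies an expansion}
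The following lemma is linear and does not use the obstacle condition.

\begin{lemma}\label{l:linear}
Let $\beta\in(0,\sigma]\setminus\N$, and let $V\in\cC(A)$ satisfy $|\bar V|\le A|z|^{\lambda+\beta}$. Then there is $P\in\cD_{\le2m+\lfloor\beta\rfloor}$ such that
\[
|P|\le CA\qquad\text{and}\qquad|V-P|\le CA|z|^{\lambda+\beta}\qquad\text{in }Q_1,
\]
where $C$ depends only on $n$, $m$, $s$, $\ell$ and $\beta$. The coefficients of $P$ are
\begin{equation}\label{e:coeff}
P_{\alpha j}=v_{\alpha j}(0)+\int_0^\infty e^{(|\alpha|+2j-2m)\tau}\big(f_{\alpha j}+b_j\bar v_\alpha\big)\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
Take $A=1$. We have $\|\bar v(\tau)\|_{L^2(\gamma)}\le Ce^{-\beta\tau}$ and, by \eqref{e:f}, $\int_\tau^{\tau+1}\|f\|\le Ce^{-\beta\tau}$. Put $\omega_{\alpha j}:=|\alpha|+2j-2m$. Equations \eqref{e:flow} and \eqref{e:green} give
\[
v_{\alpha j}'+\omega_{\alpha j}v_{\alpha j}=f_{\alpha j}+b_j\bar v_\alpha .
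\]
For the finitely many indices with $\omega_{\alpha j}<\beta$, the integral in \eqref{e:coeff} converges and
\[
|v_{\alpha j}(\tau)-P_{\alpha j}e^{-\omega_{\alpha j}\tau}|\le Ce^{-\beta\tau}.
\]
All other indices satisfy $\omega_{\alpha j}\ge\omega:=\lceil\beta\rceil>\beta$. By \eqref{e:bj}, for every $\alpha$ and every $\vartheta>0$,
\[
\sum_{j:\ \omega_{\alpha j}\ge\omega}b_j^2\,e^{-2\omega_{\alpha j}\vartheta}\le Ce^{-2\omega\vartheta}\sum_{j\ge0}(1+j)^se^{-2(2j-2m-\omega)_+\vartheta}\le Ce^{-2\omega\vartheta}\big(1+\vartheta^{-1-s}\big).
\]
Let $v^\sharp$ be the projection of $v$ onto these modes. By Duhamel's formula and Minkowski's inequality,
\[
\|v^\sharp(\tau)\|\le e^{-\omega\tau}\|v(0)\|+C\int_0^\tau e^{-\omega\vartheta}\Big(\|f(\tau-\vartheta)\|+\big(1+\vartheta^{-\frac{1+s}2}\big)\|\bar v(\tau-\vartheta)\|_{L^2(\gamma)}\Big)d\vartheta .
\]
Since $\frac{1+s}2<1$ and $\omega>\beta$, the right-hand side is at most $Ce^{-\beta\tau}$. We have shown that $\|(V-P)(r\,\cdot,-r^2)\|\le Cr^{\lambda+\beta}$, and Lemma~\ref{l:pointwise}(b) applies.
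\end{proof}

\subsection{A sharp bound on the trace}
We recall the extension formula of \cite{NS16,ST17}. Let $b(x,t)$ be smooth, and bounded with all its derivatives, and let $G_\vartheta$ be the heat kernel of $\R^n$. Then
\[
b^*(x,y,t):=\frac{y^{2s}}{4^s\Gamma(s)}\int_0^\infty e^{-\frac{y^2}{4\vartheta}}\,\big(G_\vartheta*b(\cdot,t-\vartheta)\big)(x)\,\frac{d\vartheta}{\vartheta^{1+s}}
\]
solves $\partial_tb^*=\Delta_ab^*$, has trace $b$, and lies between $\inf b$ and $\sup b$. Moreover, for a constant $c_s>0$,
\begin{equation}\label{e:DtN}
\partial_y^ab^*(x,t)=c_s\int_0^\infty\Big(\big(G_\vartheta*b(\cdot,t-\vartheta)\big)(x)-b(x,t)\Big)\frac{d\vartheta}{\vartheta^{1+s}} .
\end{equation}

Quadratic barriers, as in \cite[Lemma~B.3]{FRS20}, show that a solution close to $p$ vanishes where $T[p]$ is large. To control it near the zeros of $T[p]$ as well, we add to the barrier a rapidly oscillating term, which borrows flux from the places where there is more than enough.

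\begin{lemma}\label{l:barrier}
Let $p\in\cP_\lambda$ with $\|p\|\ge c_0>0$. Let $V$ be defined in $Q_1$, with right-hand side $F$ and $\bar V\ge0$, and suppose that
\begin{equation}\label{e:onesided}
\mu_V(\vf)\le0\quad\text{whenever}\quad0\le\bar\vf\le\bar V .
\end{equation}
If $|V-p|\le\eps$ and $|F|\le\eps$ in $Q_1$, then
\[
\bar V\le C\eps^{1+s/m}\quad\text{on }Q_{1/2}',
\]
where $C$ depends only on $n$, $m$, $s$ and $c_0$.
\end{lemma}

By \eqref{e:compl}, every solution satisfies \eqref{e:onesided}.

\begin{proof}
Let $\rho:=T[p]$ and $d:=(K\eps)^{1/(2m)}$, where $K$ will be fixed in Step~2. We may assume $d\le1/(8\sqrt n)$. Otherwise $\eps$ is bounded from below, and the claim follows from $\bar V\le\eps$.

\smallskip
\noindent\emph{Step 1: the oscillating term.} Tile $\R^n\times\R$ by boxes of side $d$ in space and $d^2$ in time, so that $\{t=0\}$ is a union of faces. Some derivative $\partial^I\rho$ with $|I|=2m$ is a constant of modulus at least $c$. Rescale a box to unit size and use the equivalence of norms on polynomials of degree at most $2m$. It shows that $\sup|\rho|\ge cd^{2m}$ on the box, and that the Lipschitz constant of the rescaled polynomial is at most $C\sup|\rho|$. Recall that $\rho\ge0$ for $t\le0$. Hence each box in $\{t\le0\}$ contains a smaller box, of side $\eta d$ in space and $\eta d^2$ in time, on which
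\begin{equation}\label{e:good}
\rho\ge c_1d^{2m}=c_1K\eps .
\end{equation}
In each of the remaining boxes, choose any smaller box of the same size.

Fix a non-zero smooth function with values in $[0,1]$ and compact support in the unit box. Let $b$ be the sum of its copies, rescaled to the smaller boxes. Then $0\le b^*\le1$ and
\begin{equation}\label{e:bflux}
|\partial_y^ab^*|\le C_2d^{-2s}\quad\text{everywhere},\qquad\partial_y^ab^*\ge c_2d^{-2s}\quad\text{on }\{b=0\}.
\end{equation}
The first bound holds because the bracket in \eqref{e:DtN} has modulus at most $\min\{1,C\vartheta/d^2\}$. For the second, if $b(x,t)=0$ the bracket is non-negative. The set $\{|x-\xi|\le\sqrt n\,d\}\times[t-3d^2,t-d^2]$ contains a whole box, and this box alone contributes at least $c_2d^{-2s}$. None of $\eta$, $c_1$, $c_2$, $C_2$ depends on $K$ or $\eps$.

\smallskip
\noindent\emph{Step 2: the barrier.} Given $z_1=(x_1,t_1)\in Q'_{1/2}$, define in $Q_{1/4}(z_1)$
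\[
\Theta:=16\eps\big(|x-x_1|^2+t_1-t\big)+N\eps\big(2y^{2s}-y^2\big)+N'\eps d^{2s}(1-b^*).
\]
Choose $N\ge16$ such that
\[
\partial_t\Theta-\Delta_a\Theta=\eps\big(4(1-s)N-16(2n+1)\big)\ge\eps .
\]
Since $2y^{2s}-y^2\ge y^2$ for $y\le1$, we have $\Theta\ge0$ in $Q_{1/4}(z_1)$, and $\Theta\ge\eps$ on the bottom and on the curved side of this cylinder. On $\{y=0\}$,
\[
\partial_y^a\Theta=4sN\eps-N'\eps d^{2s}\,\partial_y^ab^* .
\]
Take $N':=4sN/c_2$, and then $K:=(4sN+N'C_2)/c_1$. Where $b=0$, \eqref{e:bflux} gives $\partial_y^a\Theta\le0\le\rho$. Where $b>0$, \eqref{e:bflux} and \eqref{e:good} give $\partial_y^a\Theta\le c_1K\eps\le\rho$.

\smallskip
\noindent\emph{Step 3: comparison.} The function $\vf:=(V-p-\Theta)_+$ vanishes on the bottom and on the curved side of $Q_{1/4}(z_1)$, and $0\le\bar\vf\le\bar V$. By \eqref{e:onesided} and Step~2,
\begin{align*}
&\frac12\frac d{dt}\int\vf^2y^a+\int|\nabla\vf|^2y^a\\
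&\qquad=\mu_V(\vf)+\int\big(F-\partial_t\Theta+\Delta_a\Theta\big)\vf\,y^a-\int\big(\rho-\partial_y^a\Theta\big)\bar\vf\,dx\le0 .
\end{align*}
Hence $\vf\equiv0$ and $\bar V\le\bar\Theta$. In particular $\bar V\le2N'\eps d^{2s}$ on a cylinder $Q_r'(z_1)$ whose radius does not depend on $z_1$. Since $z_1$ is arbitrary and $d^{2s}=(K\eps)^{s/m}$, the lemma follows.
\end{proof}

\subsection{The expansion}
The two lemmas combine into a single improvement step.

\begin{proposition}\label{p:step}
Let $V\in\cC(A)$ be a solution, let $p\in\cP_\lambda$ with $c_0\le\|p\|\le A$, and let $0<\beta\le\sigma$. Suppose that $|V-p|\le A|z|^{\lambda+\beta}$ in $Q_1$. Then, for every non-integer $\beta'$ with
\[
0<\beta'\le\min\{(1+s/m)\beta,\ \sigma\},
\]
there are $P_k\in\cD_k$, for $2m<k<2m+\beta'$, such that
\[
\Big|V-p-\sum_kP_k\Big|\le C|z|^{\lambda+\beta'}\quad\text{in }Q_1,\qquad\|P_k\|\le C.
\]
The constant $C$ depends only on $n$, $m$, $s$, $\ell$, $\beta'$, $A$ and $c_0$.
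\end{proposition}

\begin{proof}
For $r\le1$, the function $r^{-\lambda}V(rX,r^2t)$ is within $Cr^\beta$ of $p$ in $Q_1$, and its right-hand side is bounded there by $Cr^\sigma\le Cr^\beta$. Lemma~\ref{l:barrier} gives $\bar V\le Cr^{\lambda+(1+s/m)\beta}$ on $Q'_{r/2}$. As $V$ is bounded, it follows that $0\le\bar V\le C|z|^{\lambda+\beta'}$ everywhere, so Lemma~\ref{l:linear} applies. The resulting $P$ satisfies $P-p=o(|z|^\lambda)$. Hence its component in $\cD_{\le2m}$ is $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $V$ be given by \eqref{e:localized}. Proposition~\ref{p:unique} provides $p=p_{z_0}\in\cP_\lambda$ with
\begin{equation}\label{e:firstrate}
|V-p|\le C|z|^{\lambda+\beta_0}\quad\text{in }Q_1 .
\end{equation}
If $p$ were zero, the frequency at $z_0$ would be at least $\lambda+\beta_0$. This proves the first assertion.

The constant in \eqref{e:firstrate} is locally uniform on $\Lambda_\lambda(U)$. For fixed $r$, the rescaling $r^{-\lambda}V^{z_0}(rX,r^2t)$ depends continuously on $z_0$ in $L^1(Q_1)$. Thus $z_0\mapsto p_{z_0}$ is a locally uniform limit of continuous maps. In particular, $\|p_{z_0}\|$ is locally bounded from above and away from zero, and all the constants below are locally uniform.

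Now let $\sigma>1$. We apply Proposition~\ref{p:step} repeatedly, starting from $\beta_0$ and keeping $\beta'<1$, so that no term $P_k$ appears. After finitely many steps, \eqref{e:firstrate} holds with an exponent $\beta<1$ such that $(1+s/m)\beta>1$. One more application, with $\beta'\in(1,2)$, gives $q\in\cD_{2m+1}$ such that $V=p+q+O(|z|^{\lambda+\beta'})$. In particular,
\[
|V-p|\le C|z|^{\lambda+1}\quad\text{in }Q_1.
\]
A last application, with $\beta=1$ and $\beta'=1+\theta\in(1,2)$, gives \eqref{e:expansion}.
\end{proof}

\subsection{Stratification}
We use the parabolic version of Whitney's extension theorem (see \cite[Appendix~B]{DGPT17}), with a power as modulus of continuity. Let $Y\subset\R^n\times\R$ be bounded, and let $\{g_z\}_{z\in Y}$ be a bounded family of polynomials of degree at most $2$ such that
\[
|\partial^I(g_z-g_{z'})(z')|\le C|z-z'|^{2+\theta-|I|}\quad\text{for all }z,z'\in Y\text{ and }|I|\le2.
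\]
Then there is a function of class $C^{2+\theta,1+\theta/2}$ whose Taylor polynomial at each $z\in Y$ is $g_z$.

\begin{proof}[Proof of Corollary~\ref{c:strata}]
Let $Y:=\Lambda_\lambda(U)\cap\mathcal U$, with $\mathcal U$ so small that \eqref{e:expansion} is uniform on $Y$. For $z\in Y$ set
\[
P_z:=(p_z+q_z)(\cdot-z),\qquad\rho_z:=T[P_z].
\]
Take $z_1,z_2\in Y$ with $t_1\le t_2$, and let $d:=|z_1-z_2|$. Then $Q_d(z_1)\subset Q_{2d}(z_2)$. The Taylor polynomials of $\psi$ at $z_1$ and $z_2$ differ by $O(d^\ell)$ on $Q'_d(z_1)$. By scaling, their extensions differ by $O(d^\ell)$ on $Q_d(z_1)$. Hence \eqref{e:V} and \eqref{e:expansion} give
\[
|P_{z_1}-P_{z_2}|\le Cd^{\lambda+1+\theta}\quad\text{in }Q_d(z_1).
\]
The space $\cD_{\le2m+1}$ is finite-dimensional, and it is invariant under scaling and under translations in $(x,t)$. It follows that
\begin{equation}\label{e:compatible}
|\partial^I(\rho_{z_1}-\rho_{z_2})(z_i)|\le Cd^{2m+1+\theta-|I|}\quad\text{for }|I|\le2m+1,\ i=1,2.
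\end{equation}
Note also that $\partial^I\rho_z(z)=0$ for $|I|<2m$.

(i) The constant vectors $\nabla_x\partial^IT[p_{z_0}]$, with $|I|=2m-1$, span the orthogonal complement of $\{\xi:\partial_\xi T[p_{z_0}]\equiv0\}$. Choose indices $I_1,\dots,I_{n-j}$ that give a basis. By \eqref{e:compatible}, each family $\{\partial^{I_i}\rho_z\}_{z\in Y}$ satisfies the hypothesis of Whitney's theorem. We obtain $n-j$ functions of class $C^{2+\theta,1+\theta/2}$ which vanish on $Y$ and have independent spatial gradients at $z_0$. The claim follows from the implicit function theorem.

(ii) Choose $I$ with $|I|=2m-2$ and $\partial_t\partial^IT[p_{z_0}]\neq0$. By continuity of $z\mapsto p_z$, we may assume that $|\partial_t\partial^I\rho_z(z)|\ge c$ on $Y$. Expanding $\partial^I\rho_{z_1}$ at $z_1$ and using \eqref{e:compatible}, we get
\[
c|t_1-t_2|-C|x_1-x_2|^2-Cd^3\le|\partial^I\rho_{z_1}(z_2)|\le Cd^{3+\theta}.
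\]
Since $d^2=|x_1-x_2|^2+|t_1-t_2|$, this gives the claim when $\mathcal U$ is small.
\end{proof}

\section{Optimality of the expansion}\label{s:sharp}
We want to adjust the boundary datum until the expansion at the origin is $p+q$. A general solution has no expansion of this form. We therefore first impose an upper obstacle, which forces an expansion to exist, and then show that this obstacle is not touched near the origin.

Let $\beta:=1+\frac s{2m}$ and $\chi(z):=|z|^{\lambda+\beta}$, and fix any non-integer $\ell>\lambda+2$. We denote by $|R|$ a norm on $\cD_{\le2m+1}$.

\begin{lemma}\label{l:double}
For every $R\in\cD_{\le2m+1}$ there is a function $U_R=R+Z_R$ in $Q_2$ such that $0\le\bar U_R\le\chi$ and, with zero right-hand side and for almost every $t$,
\begin{equation}\label{e:double}
\mu_{U_R}(\vf)\ge0\quad\text{whenever}\quad0\le\bar U_R+\bar\vf\le\chi .
\end{equation}
Moreover, there is a continuous map $\mathcal T:\cD_{\le2m+1}\to\cD_{\le2m+1}$ such that
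\[
Z_R=\mathcal T(R)+O(|z|^{\lambda+\beta})\qquad\text{and}\qquad|\mathcal T(R)|\le C\big(1+|R|^{1/2}\big).
\]
\end{lemma}

\begin{proof}
On $L^2(B_2^+)$ consider the convex lower semicontinuous functionals
\[
\Phi^t(Z):=\frac12\int_{B_2^+}|\nabla Z|^2y^a\,dX+\int_{B_2'}T[R](\cdot,t)\,\bar Z\,dx .
\]
They are finite when $Z\in H^1$ vanishes on the curved boundary and $0\le\bar Z\le\chi(\cdot,t)$, and are set equal to $+\infty$ otherwise. We use the following existence theorem \cite[Chapter~1]{Ken81}. Suppose that, for $t,t'$ in a compact interval, every $Z$ in the domain of $\Phi^t$ admits some $\widetilde Z$ with
\[
\|\widetilde Z-Z\|_{L^2}\le C|t-t'|\big(1+|\Phi^t(Z)|^{1/2}\big),\qquad\Phi^{t'}(\widetilde Z)-\Phi^t(Z)\le C|t-t'|\big(1+|\Phi^t(Z)|\big).
\]
Then $-\partial_tZ\in\partial\Phi^t(Z)$ has a unique solution with $\partial_tZ\in L^2$, for every initial datum of finite energy.

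On each interval $[-4,-\delta]$ the function $\chi$ is smooth and positive, so the hypothesis holds with $\widetilde Z=Z\,\chi(\cdot,t')/\chi(\cdot,t)$. Let $Z_R$ be the solution on $[-4,0)$ with $Z_R(\cdot,-4)=0$. The differential inclusion is exactly \eqref{e:double}.

The function $Z_R$ solves $\partial_tZ_R=\Delta_aZ_R$ in $\{y>0\}$, and its boundary values lie between $0$ and $\sup_{Q_2}\chi$. So $0\le Z_R\le C$, with $C$ independent of $R$. Testing \eqref{e:double} for $R$ and for $R'$ with $\pm(Z_{R'}-Z_R)$, and adding, we obtain
\begin{equation}\label{e:contR}
\sup_t\|Z_R-Z_{R'}\|_{L^2(B_2^+)}^2+\|\nabla(Z_R-Z_{R'})\|_{L^2(Q_2)}^2\le C|R-R'| .
\end{equation}
Since $Z_0=0$, this and \eqref{e:cutoff} show that $\zeta Z_R\in\cC(A)$ with $A=C(1+|R|^{1/2})$. The trace of $\zeta Z_R$ lies between $0$ and $|z|^{\lambda+\beta}$. We let $\mathcal T(R)$ be the element of $\cD_{\le2m+1}$ given by Lemma~\ref{l:linear}.

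It remains to check continuity. In \eqref{e:coeff}, the tails of the integral are uniformly small for bounded $R$. The initial value and the integral over any bounded interval are continuous in $R$, by \eqref{e:contR} and the trace inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
\emph{Existence.} By Lemma~\ref{l:double}, the continuous map $R\mapsto p+q-\mathcal T(R)$ sends a large closed ball of $\cD_{\le2m+1}$ into itself. By Brouwer's theorem it has a fixed point $R$. Then $U:=U_R$ satisfies
\begin{equation}\label{e:prescribed}
U=p+q+O(|z|^{\lambda+\beta}),
\end{equation}
and in particular $|U-p|\le C|z|^{\lambda+1}$. If $0\le\bar\vf\le\bar U$, then $-\vf$ is admissible in \eqref{e:double}. So $U$ satisfies \eqref{e:onesided}, and Lemma~\ref{l:barrier}, applied to its rescalings, gives
\[
\bar U\le C|z|^{\lambda+1+s/m}\le\tfrac12\chi\quad\text{on }Q'_{r_0}
\]
for some $r_0>0$.

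Fix $t\in(-r_0^2,0)$, and let $\vf$ be a bounded test function supported in $\overline{B_{r_0}}$ with $\bar U+\bar\vf\ge0$. Since $\chi(\cdot,t)$ is bounded away from zero, a small positive multiple of $\vf$ is admissible in \eqref{e:double}. Thus $\mu_U(\vf)\ge0$, and by truncation the same holds for unbounded $\vf$. Hence $U$ is a solution with zero obstacle in $Q_{r_0}$. By \eqref{e:prescribed}, $0\in\Lambda_\lambda(U)$ and the terms of the expansion are $p$ and $q$. Theorem~\ref{t:main} gives the stated remainder.

\smallskip
\emph{Lower bound.} Let $T[p+q]=(-t)^m+x_1^{2m+1}$, where $x_1$ is the first coordinate of $x$, and set $Z:=U-p-q$. For small $r$, let $d:=\frac12r^{1+\frac1{2m}}$, and let $z_r$ be the point $x=(-r,0,\dots,0)$, $t=0$. On $Q'_d(z_r)$,
\[
T[p+q]\le d^{2m}-(r-d)^{2m+1}\le-\tfrac12r^{2m+1}.
\]
Fix a smooth function $\vf_1\ge0$, even in $y$, with compact support in $B_1\times(-1,0)$ and non-zero trace. Let $\vf$ be its copy rescaled to $Q_d(z_r)$. Since $\mu_U(\vf)\ge0$, an integration by parts gives
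\[
\iint Z\,(-\partial_t\vf-\Delta_a\vf)\,y^a\,dX\,dt\ \ge\ -\iint T[p+q]\,\bar\vf\,dx\,dt\ \ge\ c\,r^{2m+1}d^{n+2}.
\]
The left-hand side is at most $Cd^{n+1+a}\sup_{Q_d(z_r)}|Z|$. As $1-a=2s$ and $Q_d(z_r)\subset Q_{2r}$, we conclude that
\[
\sup_{Q_{2r}}|Z|\ge c\,r^{2m+1}d^{2s}=c'\,r^{\lambda+1+s/m}.\qedhere
\]
\end{proof}

\section{Frequency gap}\label{s:gap}
The gap above $\lambda$ follows at once from Theorem~\ref{t:loj}. Below $\lambda$ we use the argument of Franceschini and Savin \cite{FS24}, which consists in testing with a solution of one variable.

\begin{proof}[Proof of Theorem~\ref{t:gap}]
Since $-\phi_m\in\cP_\lambda$, we have $\lambda\in\mathcal A_{n,s}$. Let $\kappa\in\mathcal A_{n,s}$, and let $v\in\cK$ be a corresponding profile with $\|v\|=1$.

The function $(\kappa-\lambda)v$ is a constrained gradient of $W_\lambda$ at $v$, and $W_\lambda(v)=\kappa-\lambda$. By Theorem~\ref{t:loj}, $\kappa-\lambda\le C(\kappa-\lambda)^2$. Therefore $\kappa>\lambda$ implies $\kappa\ge\lambda+1/C$.

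Suppose now that $2m<\kappa<\lambda$. Let $g(y):=(-1)^m\,\mathsf U(-\frac\kappa2,1-s,\frac{y^2}4)$, where $\mathsf U$ is Tricomi's confluent hypergeometric function. Then $-2\Delta_ag+yg'=\kappa g$, and $g$ and $g'$ grow polynomially. As $y\to0$,
\[
(-1)^mg(y)=\frac{\Gamma(s)}{\Gamma(s-\kappa/2)}+\frac{\Gamma(-s)}{\Gamma(-\kappa/2)}\Big(\frac y2\Big)^{2s}+O(y^2).
\]
For these $\kappa$, the number $\Gamma(s-\kappa/2)$ has the sign of $(-1)^m$ and $\Gamma(-\kappa/2)$ has the opposite sign. Since $\Gamma(-s)<0$, we get $g(0)>0$ and $\partial_y^ag>0$. In particular $g\in\cK$, and an integration by parts gives
\[
0\le W_\kappa(v,g)=-2\,\partial_y^ag\int\bar v\,d\gamma\le0 .
\]
Hence $\bar v=0$ and $W_\kappa(v,g)=0$. By \eqref{e:green}, $v\in\cD_k$ for some $k$ with $k+2s=\kappa$. By \eqref{e:green2}, $T[v](\cdot,-1)$ is non-negative and has zero integral. So $T[v]=0$ and $v=0$, a contradiction.
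\end{proof}

\end{document}
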